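\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFKhat}{\widehat{\operatorname{HFK}}}
\newcommand{\HFKm}{\operatorname{HFK}^-}
\newcommand{\CFKm}{\operatorname{CFK}^-}
\newcommand{\CFT}{\operatorname{CFT}^\partial}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\capR}{\mathbf{u}}
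\newcommand{\capL}{\mathbf{v}}
\newcommand{\ccon}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\sS}{\overline{\mathbf{s}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\half}{\tfrac12}
\newcommand{\I}{\mathtt{1}}
\newcommand{\II}{\mathtt{2}}
\newcommand{\III}{\mathtt{3}}
\newcommand{\IV}{\mathtt{4}}

\begin{document}
\title{Multicurves of double tangles via handleslides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zibrowius showed that the components of the Heegaard Floer multicurve of a double tangle correspond to the segments into which the meridian cuts the multicurve of the knot exterior. We give a short proof of this theorem, including bigradings and local systems. After specialising the variables of the tangle invariant, one isotopy and some handleslides reduce it to the minus knot Floer complex. The multicurve is then recovered by linear algebra. No bordered sutured bimodule and no computer calculation is needed.
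\end{abstract}
\maketitle

\section{Introduction}

Cut a knot $K\subset S^3$ open and replace the resulting arc by two parallel strands of linking number zero. This produces a Conway tangle $T_K$, the \emph{double tangle} of $K$. It sits inside every satellite of $K$ of wrapping number 2, so a glueable invariant of $T_K$ controls all these satellites at once. In Heegaard Floer theory, such an invariant is the multicurve $\gamma_T$ of \cite{pqMod,pqSym}. Zibrowius \cite{Zib22} computed $\gamma_{T_K}$ for every $K$ in terms of the multicurve $\gamma_K$ that Hanselman, Rasmussen and Watson \cite{HRW,HRW2} associate with the knot exterior. The purpose of this paper is to give a simpler proof of his formula. All coefficients are in $\F$.

\subsection{A brief review of the multicurve \texorpdfstring{$\gamma_K$}{of a knot}}
This invariant lives on the once-punctured boundary torus of the knot exterior. The meridian through the puncture cuts it into \emph{curve segments}. In the cover $\mathbb{R}^2\smallsetminus\Z^2$, the meridian lifts to the vertical lines of punctures. A segment that returns to the line on which it started, after passing $\ell$ punctures, is called $\capR_\ell$ if it lies to the right of that line and $\capL_\ell$ if it lies to the left. Exactly one segment joins two different lines. Its slope is $2\tau(K)$, and it is called $\ccon_{2\tau(K)}$.

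\subsection{A brief review of the multicurve \texorpdfstring{$\gamma_T$}{of a tangle}}
This invariant lives on a sphere punctured at the four tangle ends $\I,\II,\III,\IV$, which is also covered by $\mathbb{R}^2\smallsetminus\Z^2$. The \emph{rational} curve $\rr_k$ lifts to a line of slope $k$. The \emph{special} curve $\s_{2\ell}$ lifts to a curve that follows a vertical line of punctures $\I$ and $\II$ and changes sides after every $2\ell$ punctures. Using $\III$ and $\IV$ instead gives $\sS_{2\ell}$.

In both settings, curves carry local systems, and we count each curve or segment as often as the dimension of its local system.

\subsection{The Main Theorem}
\begin{mainthm}[Zibrowius \cite{Zib22}]
For every knot $K\subset S^3$, the multicurve $\gamma_{T_K}$ has trivial local systems and one component for each curve segment of $\gamma_K$, according to the rule
\[
\ccon_{2\tau(K)}\longleftrightarrow\rr_{4\tau(K)},\qquad
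\capR_\ell\longleftrightarrow\s_{2\ell},\qquad
\capL_\ell\longleftrightarrow\sS_{2\ell}.
\]
\end{mainthm}

We prove the bigraded version \cite[Theorem~4.1]{Zib22}, which is Theorem~\ref{thm:graded} below.

\subsection{The idea of the proof}
A Heegaard diagram for $T_K$ arises from one for $K$ by adding two circles $\alpha_0$ and $\beta_0$ and replacing each basepoint by four. The circle $\alpha_0$ encloses four of the eight new basepoints. If we forget two of these four, then $\alpha_0$ becomes small and can be slid along $\beta_0$ to a place that no counted disc covers. What remains is two copies of $\CFKm(K)$, joined by two bigons.

On the multicurve, the same operation retains the part near the tangle ends $\I$ and $\II$. The two copies of an arrow $U^\ell$ in $\CFKm(K)$ become the two sides of a curve $\s_{2\ell}$. The curves $\sS_{2\ell}$ follow by symmetry. Only one component is left, and its slope is dictated by the Alexander grading.

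\subsection{Relation to earlier work}
The only previous proof we know is that of \cite{Zib22}. It computes a bordered sutured bimodule, using a computer-assisted enumeration of domains, index calculations and three test pairings. It then tensors this bimodule with five kinds of curve segment and follows gradings through a non-commutative group. We need none of these steps, and we do not recover the bimodule. Like \cite{Zib22}, we use the classification theorem that defines $\gamma_T$ and the standard description of $\gamma_K$ by knot Floer homology. Our only other input is invariance under Heegaard moves. In particular, we do not use the gluing theorem of \cite{pqMod} or the geography and symmetry theorems of \cite{pqSym}.

Several ingredients have precedents. That $\gamma_{T_K}$ depends only on $\HFKm(K)$ is noted in \cite[Theorem~1.7]{Zib22} as a consequence of the Main Theorem; here it is the starting point. Diagrams for satellites were built from diagrams of the companion by Eftekhary \cite{Eft} and Hedden \cite{Hed}. Specialising variables to close up a tangle appears in \cite{pqMod}. A small circle meeting one other curve twice is a quasi-stabilisation in the sense of Manolescu--Ozsv\'ath \cite{MO} and Zemke \cite{Zem}, and its relation to handleslides is observed in \cite{MO}. We avoid their degeneration arguments by moving the small circle next to blocked basepoints.

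\subsection*{Outline of the paper}
Section~\ref{sec:review} fixes conventions and states the results we quote. Section~\ref{sec:diagram} contains the Heegaard moves, and Section~\ref{sec:proof} the linear algebra.

\section{Review and conventions}\label{sec:review}

Our gradings and our names for curves are those of \cite{Zib22}. Heegaard surfaces are oriented as the boundary of the $\alpha$-handlebody.

\subsection{The knot invariant}
Given a doubly pointed Heegaard diagram for $K$, the complex $\CFKm(K)$ over $\F[U]$ counts discs with $n_z=0$, weighted by $U^{n_w}$; see \cite{OS,OSS}. We write bigradings as $[\delta;A]$, where $\delta=A-M$. For $\phi\in\pi_2(\x,\y)$,
\begin{equation}\label{eq:knotgr}
A(\y)-A(\x)=n_w(\phi)-n_z(\phi),\qquad
(\delta+A)(\y)-(\delta+A)(\x)=\mu(\phi)-2n_z(\phi).
\end{equation}
The bigraded module $\HFKm(K)$ is unchanged by reversing $K$, that is, by interchanging $w$ and $z$. The Alexander gradings of $\HFKhat(K)$ are symmetric about $0$. With $\tau=\tau(K)$, we have
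\begin{equation}\label{eq:HFK}
\HFKm(K)\cong\F[U]\oplus\bigoplus_{i}\F[U]/U^{\ell_i},
\end{equation}
where the free summand is generated in bigrading $[\tau;-\tau]$. Define $r_i$ and $m_i$ by requiring that the $i$th torsion summand be generated in bigrading $[r_i-\tfrac{\ell_i}{2};\,m_i+\tfrac{\ell_i}{2}]$.

The ends of a curve segment are generators of $\HFKhat(K)$. We place those of $\capR_\ell$ in bigradings $[\tfrac\ell2-1;-\tfrac\ell2]$ and $[-\tfrac\ell2;\tfrac\ell2]$, and those of $\capL_\ell$ in bigradings $[\tfrac\ell2-1;\tfrac\ell2]$ and $[-\tfrac\ell2;-\tfrac\ell2]$. A prefix $\delta^rt^m$ denotes a shift by $[r;m]$. The following is \cite[Theorem~11.26]{LOT}, combined with conjugation symmetry and expressed in terms of curves; see \cite[Section~4]{HRW2} and \cite[Theorem~2]{KWZ}.

\begin{theorem}\label{thm:dictionary}
The curve segments of $\gamma_K$ are $\ccon_{2\tau}$ and, for each torsion summand in \eqref{eq:HFK}, the two segments $\delta^{r_i}t^{m_i}\capR_{\ell_i}$ and $\delta^{r_i}t^{-m_i}\capL_{\ell_i}$.
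\end{theorem}

\subsection{The tangle invariant}
We use the original definition of $\gamma_T$ from \cite{pqMod}. It agrees with the bordered sutured description used in \cite{Zib22} by \cite[Theorem~5.3]{pqSym}.

\subsubsection*{Conway tangles}
The tangle ends lie on a circle in $\partial B^3$ and divide it into four arcs, the \emph{sites}: $a$ from $\I$ to $\II$, $b$ from $\II$ to $\III$, $c$ from $\III$ to $\IV$, and $d$ from $\IV$ to $\I$. The circle divides the sphere into a \emph{front} and a \emph{back}, which are told apart by the cyclic order of the ends.

The strands of $T_K$ are the long sides of a band along $K$ whose short sides are $a$ and $c$. They join $\I$ to $\IV$ and $\II$ to $\III$, and point outwards at $\I$ and $\II$. Closing them up with $d$ and $b$ gives knots $L_1$ and $L_2$, respectively, and we require $\lk(L_1,L_2)=0$.

\subsubsection*{Heegaard diagrams}
A diagram for a Conway tangle consists of a closed surface $\Sigma$ of genus $g$ with $g+1$ curves $\al\cup\{\alpha_0\}$ and $g+1$ curves $\be^+$, together with four points $\I,\dots,\IV$ on $\alpha_0$, two in each component of $\Sigma\smallsetminus\be^+$; see \cite{HDs,pqMod}. The ball $B^3$ is obtained from $\Sigma\times[0,1]$ by attaching 2-handles along $\al\times\{0\}$ and the whole $\beta$-handlebody along $\Sigma\times\{1\}$. The circle in $\partial B^3$ is $\alpha_0\times\{0\}$. The strands rise vertically from the four points and are joined in pairs by trivial arcs that miss the $\beta$-discs. Next to the $i$th point, we put a basepoint $p_i$ on the front side of $\alpha_0$ and a basepoint $q_i$ on the back side.

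\subsubsection*{The peculiar module}
Let $\mathcal{A}^\partial$ be the path algebra of the quiver with arrows
\[
a\xrightarrow{p_1}d\xrightarrow{p_4}c\xrightarrow{p_3}b\xrightarrow{p_2}a,
\qquad
a\xrightarrow{q_2}b\xrightarrow{q_3}c\xrightarrow{q_4}d\xrightarrow{q_1}a,
\]
modulo $p_iq_i=0=q_ip_i$. Products are read from right to left. The \emph{peculiar module} $\CFT(T)$ is a curved complex over $\mathcal{A}^\partial$ whose curvature is the sum of the $p$-cycles and $q$-cycles of length four. Its generators are those of the diagram, and each belongs to the site in which it meets $\alpha_0$. The differential counts index 1 discs $\phi$ that do not cover both $p_i$ and $q_i$ for any $i$. Each is labelled by the path that uses $p_i$ and $q_i$ exactly $n_{p_i}(\phi)$ and $n_{q_i}(\phi)$ times.

Put $n_i=n_{p_i}+n_{q_i}$. The relative bigrading $[\delta;A_1,A_2]$ changes along $\phi\in\pi_2(\x,\y)$, from $\x$ to $\y$, by
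\begin{equation}\label{eq:tanglegr}
\bigl[\,\mu-\half(n_1+n_2+n_3+n_4);\ n_1-n_4,\ n_2-n_3\,\bigr](\phi).
\end{equation}
We write $\Abar=A_1+A_2$. A prefix $\delta^rt_1^{m}t_2^{m'}$ denotes a shift by $[r;m,m']$.

\subsubsection*{From curves to complexes}
Put a multicurve in minimal position with the four sites. It becomes a union of cycles. We call its intersections with the sites \emph{vertices}, and the pieces between them \emph{edges}. Edges lie alternately on the front and the back, and each joins two different sites. A vertex $x$ carries the fibre $E_x$ of the local system, concentrated in one bigrading.

The associated complex is generated by $\bigoplus_xE_x$. Each edge contributes one arrow in each direction, given by parallel transport. Its label is the shortest $p$-path (on the front) or $q$-path (on the back) between the two sites.

\begin{theorem}[{\cite[Theorem~0.4]{pqMod}}]\label{thm:classification}
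The bigraded complex $\CFT(T)$ is chain homotopy equivalent to the complex of a multicurve with local systems, which is unique up to homotopy of curves and equivalence of local systems.
\end{theorem}

This multicurve is $\gamma_T$. Let $V_a$ be the sum of the spaces $E_x$ over its vertices on $a$. It is the homology of $\CFT(T)$ at the site $a$ after setting all $p_i$ and $q_i$ to zero. Define $V_c$ likewise.

\subsubsection*{Rational and special curves}
A \emph{spiral} is a path in a multicurve whose interior vertices lie on $b\cup d$. These vertices alternate between $b$ and $d$, so a spiral is determined by its first edge, its length and its final site. We specify an edge by one of its two arrows.

The curve $\s_{2\ell}$ is the union of the two spirals
\begin{equation}\label{eq:special}
\begin{gathered}
a\xrightarrow{q_2}b\xrightarrow{p_1p_2}d\xrightarrow{q_2q_1}\cdots\xrightarrow{p_1p_2}d\xrightarrow{q_1}a,\\
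a\xrightarrow{p_1}d\xrightarrow{q_2q_1}b\xrightarrow{p_1p_2}\cdots\xrightarrow{q_2q_1}b\xrightarrow{p_2}a,
\end{gathered}
\end{equation}
each with $2\ell$ interior vertices. They share their initial vertex, in bigrading $[-1;-\ell,-\ell]$, and their final vertex, in bigrading $[0;\ell,\ell]$. The curve $\sS_{2\ell}$ is the image of $\s_{2\ell}$ under the \emph{half turn}. This shifts the labels of the tangle ends by two, interchanges $a$ with $c$ and $b$ with $d$, and sends $[\delta;A_1,A_2]$ to $[\delta;-A_2,-A_1]$.

A spiral from $a$ to $c$ has \emph{slope} $k$ if it has $|k|$ interior vertices, where $k>0$ if its first edge is $q_2$ or $p_1$, and $k<0$ if its first edge is $q_1$ or $p_2$. For even $k$, the curve $\rr_k$ is the union of the two spirals of slope $k$, one starting on the front and one on the back. Its vertices on $a$ and $c$ have bigradings $[0;-\tfrac k2,-\tfrac k2]$ and $[0;\tfrac k2,\tfrac k2]$, respectively.

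\begin{lemma}\label{lem:spiral}
Every component of a bigraded multicurve meets $a$ or $c$. Along a spiral of slope $k$, the total change of $(\delta,\Abar)$ is $(0,2k)$.
\end{lemma}

\begin{proof}
An edge between $b$ and $d$ is $p_1p_2\colon b\to d$ or $q_2q_1\colon d\to b$. By \eqref{eq:tanglegr}, both arrows change $(\delta,\Abar)$ by $(0,2)$. Along a path of such edges they all point the same way, so the path cannot close up.

For $k>0$, a spiral of slope $k$ starts with $q_2$ or $p_1$, follows $k-1$ of these arrows, and ends by running against $q_4$ or $p_3$. The total change is $(\half,1)+(0,2k-2)+(-\half,1)$. For $k<0$, it runs against $q_1$ or $p_2$, then against $|k|-1$ of these arrows, and ends with $p_4$ or $q_3$. Each term above then changes sign, with $|k|$ in place of $k$. For $k=0$, the only edge is $p_4p_1$ or $q_3q_2$, which changes neither grading.
\end{proof}

\subsection{Invariance under Heegaard moves}
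Let $\HD$ be a multi-pointed Heegaard diagram for $S^3$ with equally many $\alpha$- and $\beta$-curves. Suppose that every component of the complement of the $\alpha$-curves, and every component of the complement of the $\beta$-curves, is planar and contains a basepoint. Call $\HD$ \emph{admissible} if every non-zero periodic domain of index $0$ has coefficients of both signs.

Give each basepoint $v$ a weight $\omega_v$ in a commutative $\F$-algebra $R$. Let $\CF(\HD)$ be the free $R$-module on the generators, with the differential that counts each index 1 disc $\phi$ with weight $\prod_v\omega_v^{n_v(\phi)}$. We need the following case of \cite[Theorem~1.1]{AE}.

\begin{theorem}\label{thm:invariance}
Suppose that in each of the above components, the product of the weights is zero. Then $\CF(\HD)$ is a chain complex for admissible $\HD$, and its chain homotopy type is invariant under isotopies and handleslides that miss the basepoints.
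\end{theorem}

As usual, the equivalences are continuation and triangle maps. They preserve every relative grading that is defined by a linear combination of $\mu$ and the $n_v$.

\section{Computations with a Heegaard diagram}\label{sec:diagram}

Let $R=\F[P,Q]/(P^2,PQ)$. The substitution
\[
p_1,p_2\mapsto P,\qquad q_1,q_2\mapsto Q,\qquad p_3,p_4\mapsto1,\qquad q_3,q_4\mapsto0
\]
respects the relations of $\mathcal{A}^\partial$ and kills the curvature. It therefore defines a functor $\Phi$ from peculiar modules to chain complexes of free $R$-modules, and $\Phi$ preserves chain homotopy equivalences.

To grade the result, let $\varepsilon=0,1,0,-1$ on the sites $a,b,c,d$, respectively, and put
\[
\deg=(\delta+\half\varepsilon,\ \Abar+\varepsilon).
\]
The boundary of a domain $\phi$ passes the $i$th tangle end $e_i=n_{p_i}(\phi)-n_{q_i}(\phi)$ times in the direction of the arrow $p_i$. So $\varepsilon$ changes along $\phi$ by $e_3+e_4-e_1-e_2$. By \eqref{eq:tanglegr}, $\deg$ changes by
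\begin{equation}\label{eq:deg}
\bigl(\mu-n_{p_1}-n_{p_2}-n_{q_3}-n_{q_4},\ \ 2(n_{q_1}+n_{q_2}-n_{q_3}-n_{q_4})\bigr)(\phi).
\end{equation}
This does not involve $p_3$ or $p_4$. Hence $\Phi$ takes bigraded complexes and maps to graded ones, where $\deg P=(1,0)$, $\deg Q=(0,-2)$, and the differential has degree $(1,0)$.

Regard $R$ as an $\F[U]$-algebra by $U\mapsto Q^2$, and define
\[
N_K=\bigl(\CFKm(K)\otimes_{\F[U]}R\bigr)^{\oplus2},\qquad \partial=\partial_K+PJ.
\]
Here $\partial_K$ is the knot Floer differential and $J$ interchanges the two summands. In both summands, we set $\deg=(\delta+A,4A)$. This section proves the following.

\begin{theorem}\label{thm:diagram}
Let $K\subset S^3$ be a knot.
\begin{enumerate}
\item The Alexander grading of $\gamma_{T_K}$ can be normalised so that $V_a$ and $V_c$ are both isomorphic to $\HFKhat(K)$, with $A_1=A_2=2A$.
\item Up to an overall shift, $\Phi(\CFT(T_K))$ is graded chain homotopy equivalent to $N_K$.
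\end{enumerate}
\end{theorem}

\begin{figure}[t]
\centering
\newcommand{\common}{%
\draw[blue,thick,rounded corners=3pt] (-1,0)--(-1,-1.9)--(5,-1.9)--(5,0)--(3,0)--(3,-1.4)--(1,-1.4)--(1,0)--cycle;
\draw[red] (2,-1.1)--(2,-2.2);
\draw[blue] (2,0.95)--(2,-0.85);
\node at (-0.35,0.9) {$q_1$}; \node at (-0.35,-0.9) {$q_2$};
\node at (4.35,-0.9) {$q_3$}; \node at (4.35,0.9) {$q_4$};
\node[blue] at (0,-2.25) {$\beta_0$};}
\begin{tikzpicture}[scale=0.6,font=\tiny]
\common
\draw[red,thick] (0,-0.6) rectangle (4,0.6);
\node[red] at (1.1,0.85) {$\alpha_0$};
\foreach \p in {(0,0.6),(0,-0.6),(4,0.6),(4,-0.6)} \fill \p circle (2pt);
\node at (0.4,0.3) {$p_1$}; \node at (0.4,-0.3) {$p_2$};
\node at (3.6,-0.3) {$p_3$}; \node at (3.6,0.3) {$p_4$};
\node at (-0.3,0.2) {$w$}; \node at (4.3,0.2) {$z$};
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.6,font=\tiny]
\common
\draw[red,thick] (0,0) circle (0.6);
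\node at (0,0.27) {$p_1$}; \node at (0,-0.29) {$p_2$};
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.6,font=\tiny]
\common
\draw[red,thick] (4,0) circle (0.6);
\node at (4,0.27) {$p_1$}; \node at (4,-0.29) {$p_2$};
\end{tikzpicture}
\caption{A schematic picture of $\HD_T$ (left), the result of the isotopy (middle), and the result $\HD'$ of the handleslides (right). The thin lines stand for curves of $\al$ (red) and $\be$ (blue). The circles $\alpha_0$ and $\beta_0$ on the left may intersect more often than shown.}
\label{fig:moves}
\end{figure}

\subsection{The diagram}
Let $\HD_K=(\Sigma,\al,\be,w,z)$ be a diagram for $K$. Choose short arcs $a$ through $w$ and $c$ through $z$. As $\Sigma\smallsetminus\al$ is connected, they are opposite sides of a rectangle $\Delta_\alpha\subset\Sigma\smallsetminus\al$. Put $\alpha_0=\partial\Delta_\alpha$. Of the two ways to label the corners so that $\partial a=\{\I,\II\}$ and $\partial c=\{\III,\IV\}$ in cyclic order, choose the one that makes $\Delta_\alpha$ the front.

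As $\Sigma\smallsetminus\be$ is connected, it contains a disc $\Delta_\beta$ that contains $\II$ and $\III$ but not $\I$ or $\IV$, and whose boundary $\beta_0$ crosses $a$ only at $w$ and $c$ only at $z$. Let $\HD_T$ be the tangle diagram with curves $\al\cup\{\alpha_0\}$ and $\be\cup\{\beta_0\}$; see Figure~\ref{fig:moves}.

The complement of the $\be$-discs in the $\beta$-handlebody is a ball. In it, the two strands are trivial arcs on opposite sides of the disc bounded by $\beta_0$. Since $a$ and $c$ each cross $\beta_0$ once, these arcs are the sides of a band from $a$ to $c$ whose core is a trivial arc from $w$ to $z$. So $\HD_T$ describes the two sides of a band along $K$. A Dehn twist of $\beta_0$ about a small circle surrounding $a$ changes $\lk(L_1,L_2)$ by $\pm1$, so we can make this number zero. After interchanging $w$ and $z$ at the outset if the orientations require it, $\HD_T$ is a diagram for $T_K$.

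The periodic domains are spanned by $\Delta_\alpha$, $\Delta_\beta$ and their complements. Each of these four domains has index 2 and contains exactly two of $p_1,p_2,q_1,q_2$. So the index of a periodic domain is the sum of its multiplicities at these four points. These multiplicities all vanish only for the zero domain. Hence $\HD_T$ is admissible, and the same argument applies to every diagram below.

\subsection{The sites \texorpdfstring{$a$ and $c$}{a and c}}
\begin{proof}[Proof of Theorem~\ref{thm:diagram}(1)]
The generators at the sites $a$ and $c$ are $\x\times w$ and $\x\times z$, where $\x$ is a generator of $\HD_K$. A domain from $\x\times w$ to $\y\times w$ that misses all eight basepoints vanishes near $w$. It therefore has no boundary on $\alpha_0$ or $\beta_0$, and is a domain of $\HD_K$ missing $w$ and $z$. Thus $V_a\cong\HFKhat(K)$, and likewise $V_c\cong\HFKhat(K)$.

Any domain of $\HD_K$, viewed in $\HD_T$, has $n_1=n_2=2n_w$ and $n_3=n_4=2n_z$. So at each of the two sites, $A_1$ and $A_2$ agree with $2A$ up to constants, by \eqref{eq:knotgr} and \eqref{eq:tanglegr}. It remains to show that $\x\times w$ and $\x\times z$ have the same Alexander grading.

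Let $\eta$ be the loop that runs from $w$ along $\alpha_0$ through $\II$ and $\III$ to $z$, and returns along $\beta_0$. Since $H_1(S^3)=0$, there is a domain $\psi$ from $\x\times w$ to $\x\times z$ whose boundary is $\eta$ plus multiples of the curves in $\al$ and $\be$. As $\eta$ misses $\I$ and $\IV$, the grading $A_1$ changes along $\psi$ by $2(n_{p_1}(\psi)-n_{p_4}(\psi))$.

Capping off $\psi$ with compressing discs gives a 2-chain in $S^3$ bounded by $\eta$. The knot $L_1$ misses these discs and crosses $\Sigma$ only at $\I$ and $\IV$, with opposite signs. Hence $n_{p_1}(\psi)-n_{p_4}(\psi)=\pm\lk(\eta,L_1)$. Now $\eta$ is the union of $b$ and a path in $\Delta_\beta$. Pushing the former into the $\alpha$-handlebody and the latter into the $\beta$-handlebody is a homotopy from $\eta$ to $L_2$ in the complement of $L_1$. So $\lk(\eta,L_1)=0$, and $A_1$ does not change. The loop through $\I$ and $\IV$ gives the same conclusion for $A_2$, with the roles of $L_1$ and $L_2$ interchanged.
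\end{proof}

\subsection{Sliding the new circle}
\begin{proof}[Proof of Theorem~\ref{thm:diagram}(2)]
Delete the basepoints $p_3$ and $p_4$ from $\HD_T$. Give $p_1,p_2$ the weight $P$, give $q_1,q_2$ the weight $Q$, and give $q_3,q_4$ the weight $0$. By definition, the complex of this diagram is $\Phi(\CFT(T_K))$, graded by \eqref{eq:deg}. Theorem~\ref{thm:invariance} applies, because the weights in $\Delta_\alpha$ multiply to $P^2=0$, and each of the other three components contains $q_3$ or $q_4$.

First shrink $\Delta_\alpha$ towards the side $a$. This isotopy turns $\alpha_0$ into a small circle around $p_1$ and $p_2$ that meets $\beta_0$ twice and meets no other curve.

Next, drag the small disc $\Delta_\alpha$, together with $p_1$ and $p_2$, along $\beta_0$ until it is centred at $z$. The basepoints $q_i$ stay where they are. The disc never meets $\be$, because $\beta_0$ does not. Whenever it reaches a curve of $\al$, we let it pass by handlesliding that curve over $\alpha_0$. These handleslides miss all six basepoints. Call the resulting diagram $\HD'$.

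In $\HD'$, the circle $\alpha_0$ meets only $\beta_0$, in two points $\theta$ and $\theta'$. So the generators are $\x\times\theta$ and $\x\times\theta'$. Inside $\alpha_0$ are two bigons, containing $p_1$ and $p_2$; one goes from $\theta$ to $\theta'$ and the other from $\theta'$ to $\theta$. The regions just outside $\alpha_0$ contain $q_3$ and $q_4$.

A domain of non-zero weight therefore vanishes just outside $\alpha_0$. Its boundary has constant multiplicity along the arc of $\beta_0$ outside $\alpha_0$, so this multiplicity is zero. Hence the domain is the sum of a domain inside $\alpha_0$ and a domain $\phi$ of $\HD_K$ with $n_z(\phi)=0$. The two have disjoint supports. As for any connected sum at a blocked basepoint, their indices add and holomorphic representatives split accordingly. In index 1, one of the two is thus constant.

The two bigons contribute $PJ$. The domain $\phi$ has multiplicity $n_w(\phi)$ at both $q_1$ and $q_2$, so it is counted with weight $Q^{2n_w(\phi)}$, and these domains contribute $\partial_K$. Thus $\CF(\HD')=N_K$. By \eqref{eq:deg}, the bigons preserve $\deg$, and $\phi$ changes it by $(\mu(\phi),4n_w(\phi))$. By \eqref{eq:knotgr}, this is the change of $(\delta+A,4A)$.
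\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The Main Theorem follows from its bigraded refinement.

\begin{theorem}\label{thm:graded}
For a suitable absolute bigrading on $\gamma_{T_K}$, its components have trivial local systems and correspond bijectively to the curve segments of $\gamma_K$ as follows:
\[
\begin{array}{rcl}
\ccon_{2\tau(K)}&\longleftrightarrow&\rr_{4\tau(K)},\\[2pt]
\delta^rt^{m}\,\capR_\ell&\longleftrightarrow&\delta^{r+m}t_1^{2m}t_2^{2m}\,\s_{2\ell},\\[2pt]
\delta^rt^{-m}\,\capL_\ell&\longleftrightarrow&\delta^{r+m}t_1^{-2m}t_2^{-2m}\,\sS_{2\ell}.
\end{array}
\]
\end{theorem}

\begin{example}
The right-handed trefoil has $\tau=1$ and one torsion summand $\F[U]/U$, generated in bigrading $[1;1]$. So $r_1=\tfrac32$ and $m_1=\half$, and the multicurve of its double tangle is $\rr_4\cup\delta^2t_1t_2\,\s_2\cup\delta^2t_1^{-1}t_2^{-1}\,\sS_2$.
\end{example}

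Write $\gamma=\gamma_{T_K}$, and normalise its Alexander grading as in Theorem~\ref{thm:diagram}(1). We will compute $\Phi$ from $\gamma$ and compare the answer with $N_K$.

\subsection{Applying \texorpdfstring{$\Phi$}{the specialisation} to a multicurve}
Trivialise the local systems so that parallel transport along every front edge is the identity. The substitution $\Phi$ has the following effect on arrows.
\begin{itemize}
\item On a front edge with an end on $a$, both arrows become $P$.
\item On any other front edge, one arrow becomes $1$ and the other becomes $0$. The surviving arrow is $d\to c$, $c\to b$ or $d\to b$.
\item On back edges, the only surviving arrows are $d\to a$ and $a\to b$, which become $Q$, and $d\to b$, which becomes $Q^2$.
\end{itemize}
Call a vertex $x$ \emph{essential} if its front edge has an end on $a$, and let $x'$ be the other end of that edge. Exactly one of $x$ and $x'$ lies on $a$, and $\deg x=\deg x'$. Cancel all the arrows labelled $1$ \cite[Lemma~1.22]{pqMod}. This is possible one at a time, because by Lemma~\ref{lem:spiral} no component lies over $b\cup d$ alone. The result is a homotopy equivalent complex $N$, generated by the essential vertices, with differential
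\[
\partial=\partial_Q+PJ.
\]
Here $J$ is the identity map $E_x\to E_{x'}$ for each $x$, and $\partial_Q$ counts zigzags through the cancelled arrows.

To describe $\partial_Q$, start at an essential vertex along its back edge and follow $\gamma$ to the next essential vertex. If this path meets $c$, possibly at an endpoint, it contributes nothing, since no back arrow survives at a vertex on $c$.

Otherwise the path is a spiral. Vertices on $d$ can only be sources of back arrows and vertices on $b$ only targets, so all back arrows of the spiral point the same way. It thus contributes a single arrow $x\to y$ between its endpoints, with $x$ on $a\cup d$ and $y$ on $a\cup b$. The label is $Q^kX$, where $X$ is parallel transport along the spiral and
\begin{equation}\label{eq:length}
k=2\cdot\#\{\text{back edges}\}-\#\{\text{endpoints on }a\}>0.
\end{equation}
In particular, \emph{each essential vertex is an endpoint of at most one arrow of $\partial_Q$}.

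Replace $\CFKm(K)$ by a homotopy equivalent complex whose differential is divisible by $U$. Then the differentials of $N$ and $N_K$ both vanish modulo $(P,Q)$. By Theorems~\ref{thm:classification} and~\ref{thm:diagram}(2), there are homotopy inverse maps $f\colon N\to N_K$ and $g\colon N_K\to N$. Their constant terms $f_0$ and $g_0$ are inverse isomorphisms.

\begin{lemma}\label{lem:pairs}
If $\partial_Q$ has an arrow $x\to y$ labelled $Q^kX$, then it has an arrow $x'\to y'$ with the same label.
\end{lemma}

\begin{proof}
The coefficient of $P$ in $\partial f=f\partial$ gives $Jf_0=f_0J$. On $N_K$, the map $J$ is a chain map. So $h=gJf$ is a chain map $N\to N$ with constant term $g_0Jf_0=J$. Reducing modulo $P$, we get $\partial_Qh=h\partial_Q$ over $\F[Q]$.

Compare the components from $x$ to $y'$. On the right we have $Q^k(X+O(Q))$, which is non-zero. So $\partial_Q$ has an arrow $\hat x\to y'$, necessarily unique, with some label $Q^jY$, and
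\[
Q^j\,Y\,h_{\hat x,x}=Q^k(X+O(Q)).
\]
The constant term of $h_{\hat x,x}$ is the identity if $\hat x=x'$, and zero otherwise. Thus either $\hat x=x'$, $j=k$ and $Y=X$, or else $j<k$. In both cases $j\le k$. The same reasoning, applied to the arrow $\hat x\to y'$, produces an arrow into $y$ with exponent at most $j$. That arrow must be $x\to y$, so $k\le j$. This rules out the second case.
\end{proof}

\subsection{Reading off the components}
\begin{proposition}\label{prop:half}
There is a constant $\sigma$ such that the vertices of $\gamma$ on $a$ are accounted for as follows.
\begin{enumerate}
\item For each torsion summand in \eqref{eq:HFK}, there is a component
\[
\delta^{\sigma+r_i+m_i}\,t_1^{2m_i}t_2^{2m_i}\,\s_{2\ell_i}
\]
with trivial local system.
\item Exactly one vertex $x_a$ on $a$ lies on none of these components. It has a one-dimensional fibre and bigrading $[\sigma;-2\tau,-2\tau]$, and its component meets $c$.
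\end{enumerate}
\end{proposition}

\begin{proof}
The map $f_0$ identifies two copies of $V_a$ with two copies of $\HFKhat(K)$. Both have Alexander gradings symmetric about $0$. So the grading shift of $g$ is $(\sigma,0)$ for some $\sigma$. Reducing modulo $P$ and taking homology gives an isomorphism
\begin{equation}\label{eq:compare}
\bigoplus_{x\xrightarrow{Q^kX}y}E_y\otimes\F[Q]/Q^k\ \oplus\bigoplus_{x\text{ isolated}}E_x\otimes\F[Q]
\ \cong\
\bigl(\HFKm(K)\otimes_{\F[U]}\F[Q]\bigr)^{\oplus2}
\end{equation}
with this shift. Here an essential vertex is \emph{isolated} if it meets no arrow of $\partial_Q$.

Since $U=Q^2$, every exponent $k$ is even. By \eqref{eq:length}, each arrow of $\partial_Q$ therefore has both ends on $a$ or neither. By Lemma~\ref{lem:pairs}, the arrows come in pairs $x\to y$ and $x'\to y'$ with a common label $Q^{2\ell}X$, where we may assume that $x$ and $y$ lie on $a$. Then $x'$ lies on $d$ and $y'$ on $b$.

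The spiral from $x$ to $y$ is thus the first line of \eqref{eq:special}. The spiral from $x'$ to $y'$, extended by the front edges at its two ends, is the second line. Together they form a component $\s_{2\ell}$ with final vertex $y$. Its holonomy is $X^{-1}X=\operatorname{id}$, so it consists of $\dim E_y$ copies of $\s_{2\ell}$. Each copy contributes two summands $\F[Q]/Q^{2\ell}$ to \eqref{eq:compare}, both generated in degree $\deg y$.

Every other vertex $x$ on $a$ is isolated, so its component meets $c$. By Lemma~\ref{lem:pairs}, $x'$ is isolated as well. The two contribute $2\dim E_x$ free summands, generated in degree $\deg x$.

A finitely generated graded $\F[Q]$-module determines its graded cyclic summands. On the right of \eqref{eq:compare}, after the shift, there are two copies of each of the following:
\begin{align*}
&\F[Q]\ \text{generated in degree }(\sigma,-4\tau),\\
&\F[Q]/Q^{2\ell_i}\ \text{generated in degree }(\sigma+r_i+m_i,\ 4m_i+2\ell_i).
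\end{align*}
On the site $a$ we have $\deg=(\delta,\Abar)$, and $A_1=A_2$ by Theorem~\ref{thm:diagram}(1). The free summands now give (2). The $i$th torsion summand gives a curve $\s_{2\ell_i}$ whose final vertex has bigrading $[\sigma+r_i+m_i;\,2m_i+\ell_i,\,2m_i+\ell_i]$, which is (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Normalise $\delta$ so that $\sigma=0$ in Proposition~\ref{prop:half}. The half turn takes $T_K$ to the double tangle of the reverse of $K$, which has the same $\HFKm$. It respects our normalisation of the Alexander grading, since $V_a$ and $V_c$ are both symmetric about $0$. So we may apply Proposition~\ref{prop:half} a second time. For some $\sigma'$, it shows that $\gamma$ has components
\[
\delta^{\sigma'+r_i+m_i}\,t_1^{-2m_i}t_2^{-2m_i}\,\sS_{2\ell_i}
\]
with trivial local systems. It also shows that exactly one further vertex $x_c$ lies on $c$, in bigrading $[\sigma';2\tau,2\tau]$.

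The curves $\s_{2\ell}$ miss $c$, and the curves $\sS_{2\ell}$ miss $a$. By Lemma~\ref{lem:spiral}, every other component contains $x_a$ or $x_c$. The component of $x_a$ meets $c$, so it contains both. Hence there is exactly one other component. Its local system is one-dimensional, and so trivial.

This component is the union of two spirals from $x_a$ to $x_c$, one starting on the front and one on the back. Along each, $(\delta,\Abar)$ changes by $(\sigma',8\tau)$. By Lemma~\ref{lem:spiral}, $\sigma'=0$ and both spirals have slope $4\tau$. So the component is $\rr_{4\tau}$, with no grading shift. Altogether,
\[
\gamma_{T_K}=\rr_{4\tau}\ \cup\ \bigcup_i\Bigl(\delta^{r_i+m_i}t_1^{2m_i}t_2^{2m_i}\,\s_{2\ell_i}\ \cup\ \delta^{r_i+m_i}t_1^{-2m_i}t_2^{-2m_i}\,\sS_{2\ell_i}\Bigr).
\]
By Theorem~\ref{thm:dictionary}, this is the claimed correspondence.
\end{proof}

\end{document}
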